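# Multi-objective Maximization of Monotone Submodular Functions with Matroid Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of maximizing the minimum of $m$ monotone submodular functions over a matroid on $n$ elements. For constant $m$, Chekuri et al. (2010) obtained a $(1-1/e-\varepsilon)$ approximation in time $n^{\mathrm{poly}(m/\varepsilon)}$. Udwani (2017) handled super-constant $m$ under a cardinality constraint and asked whether the same can be done for matroids.

We answer this question. For every matroid we give a $(1/2-\varepsilon)$ approximation in time $(m/\varepsilon)^{O(m/\varepsilon^2)}\mathrm{poly}(n)$, which becomes a $(1-\varepsilon)$ approximation when the objectives are linear. Any positive ratio needs $m^{\Omega(m)}$ oracle queries. Hence a constant factor is achievable in polynomial time exactly when $m=O(\log n/\log\log n)$. The factor $1-1/e$ is lost much earlier: for any $m\to\infty$, polynomially many value queries cannot achieve $0.628$, even on a partition matroid. For coverage functions, however, $1-1/e-\varepsilon$ remains achievable in time $2^{\mathrm{poly}(m/\varepsilon)}\mathrm{poly}(n)$. Both lower bounds are unconditional.

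*Key words:* multiple objectives, submodular functions, matroids, query complexity

## 1. Introduction

Monotone submodular functions model coverage, information and influence, and one often needs a single solution that is good for several of them. The functions may be distinct criteria, such as the benefit to each of several groups. They may also be scenarios for one uncertain criterion (Krause et al. 2008). Feasibility often involves more than a size limit: there may be one site per region, or one setting per sensor. Matroids express such rules. Given a matroid $\mathcal M=(N,\mathcal I)$ of rank $k$ on $n$ elements, we consider

$$P_1:\qquad \max_{S\in\mathcal I}\ \min_{i\in[m]} f_i(S).$$

For constant $m$ this is as approximable as the case $m=1$. For unrestricted $m$ it has no approximation at all. This paper is about the range in between.

### 1.1 Related Work

For one objective, the optimal ratio is $1-1/e$ (Calinescu et al. 2011). It cannot be improved even for coverage functions unless P = NP (Feige 1998).

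Krause et al. (2008) showed that $P_1$ is inapproximable for large $m$. Chekuri et al. (2010) achieved $1-1/e-\varepsilon$ for constant $m$, and $1-\varepsilon$ for linear objectives, by enumerating the valuable elements of an optimal solution. The exponent of $n$ therefore grows with $m$. The same is true of the multi-budget schemes of Grandoni et al. (2014) and the covering algorithms of Bajpai et al. (2025). With one linear objective and one linear side constraint, efficient approximation schemes are known (Doron-Arad et al. 2023, 2026).

Under a cardinality constraint, Udwani (2017) avoided the enumeration and obtained $1-1/e-o(1)$ for $m=o(k/\log^3k)$. Spaeh and Miyauchi (2025) gave a scalable algorithm for large budgets. Udwani singled out the matroid case as the most intriguing question left open.

For matroids and large $m$, Anari et al. (2019) return a union of logarithmically many independent sets. Known fixed-parameter algorithms take the rank as a parameter (Huang and Ward 2023, Inamdar et al. 2024, Nematollahi et al. 2025). We know of no earlier polynomial-time constant-factor approximation for $P_1$ with any super-constant $m$, and of no lower bound below $1-1/e$ for slowly growing $m$.

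### 1.2 Our Contributions

The table lists the ratios achievable in polynomial time, for fixed $\varepsilon>0$. The last two columns are new.

| Objectives | $m=O(1)$ | $m\to\infty$ and $m=O\big(\frac{\log n}{\log\log n}\big)$ | $m=\omega\big(\frac{\log n}{\log\log n}\big)$ |
|---|---|---|---|
| linear | $1-\varepsilon$ | $1-\varepsilon$ | none |
| coverage | $1-1/e-\varepsilon$ | $1-1/e-\varepsilon$ if $m\le(\log n)^{1/5}$ | none |
| submodular | $1-1/e-\varepsilon$ | at least $1/2-\varepsilon$, below $0.628$ | none |

**1. A constant factor for every matroid.** For objectives of curvature at most $c$, we obtain the ratio $(1-\varepsilon)/(1+c)$ with $(m/\varepsilon)^{O(m/\varepsilon^2)}nk^2$ oracle calls (Theorem 6). This is the single-objective greedy ratio of Conforti and Cornuéjols (1984), up to $\varepsilon$.

**2. The optimal ratio for coverage.** For explicitly given weighted coverage functions, we obtain $1-1/e-\varepsilon$ in time $2^{\tilde O(m^4/\varepsilon^6)}$ times a polynomial (Theorem 9).

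**3. A matching bound on the number of objectives.** Any positive ratio needs $\Omega(\lfloor m/2\rfloor!)$ independence queries, even for linear objectives (Theorem 10).

**4. The factor $1-1/e$ needs constant $m$.** For any function $g$, no algorithm with $g(m)\,\mathrm{poly}(n)$ value queries achieves $0.628$ on partition matroids (Theorem 13).

**Consequences.** Linear multi-objective optimization over a matroid has an efficient approximation scheme, and its dependence $2^{O(m\log m)}$ is optimal for fixed $\varepsilon$. For submodular objectives, the growing exponent in Chekuri et al. (2010) is unavoidable. Both lower bounds hold with rank $\Omega(n)$, so the condition $m=o(k)$ does not help for matroids.

**Outline.** Section 2 collects tools. Sections 3.1 and 3.2 give the algorithms, and Sections 3.3 and 3.4 the lower bounds. Section 4 lists what remains open.

## 2. Preliminaries

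### 2.1 Definitions & review

All objectives are monotone and submodular with $f_i(\emptyset)=0$. We write $f(X|S)=f(S\cup X)-f(S)$. A function has *curvature* at most $c$ if $f(e|S)\ge(1-c)f(e)$ whenever $e\notin S$. The value $c=1$ always works, and $c=0$ means that $f$ is linear. The functions are given by value oracles, except in Section 3.2, and the matroid by an independence oracle. Its contraction by $S$ is $\mathcal M/S$.

Our algorithms solve the target version $P_2$. Here we are given $V_1,\dots,V_m>0$, and some $O^*\in\mathcal I$ satisfies $f_i(O^*)\ge V_i$ for all $i$. A ratio $\alpha$ means finding $S\in\mathcal I$ with $f_i(S)\ge\alpha V_i$ for all $i$. By scaling, $V_i=1$. A positive optimum of $P_1$ lies in $[f_i(e),kf_i(e)]$ for some $i$ and $e$. So trying $O(mn\varepsilon^{-1}\log 2k)$ common targets reduces $P_1$ to $P_2$ with a loss of $1-\varepsilon$. Throughout, $0<\varepsilon\le1/2$ and $\delta=\varepsilon/10$.

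We use the exchange theorem of Brualdi (1969). For bases $B$ and $B'$, there is a bijection $\mathrm{ex}:B\to B'$ that fixes $B\cap B'$ and makes $B'-\mathrm{ex}(e)+e$ a base for every $e\in B$. We also use swap rounding.

**Lemma 1** (Chekuri et al. 2010, Theorem 1.4, rescaled). *Given $x$ in the matroid polytope, one can sample in polynomial time an independent set $Y$ with the following property. If $g$ is monotone submodular with marginals in $[0,\eta]$ and multilinear extension $G$, then for $\theta>0$,*
$$\Pr[g(Y)\le(1-\theta)G(x)]\le\exp(-\theta^2G(x)/8\eta).$$

The next lemma finds a substitute for an unknown element among $K$ candidates. It is a weighted form of the representative-set argument (see Huang and Ward 2023). *Greedy on $C$* scans $C$ by non-increasing weight, with fixed tie-breaking, and keeps every element that preserves independence.

**Lemma 2.** *Let $O$ be independent, let $o\in O\cap C$, and let $\omega:O\to\mathbb R_+$ have total at most $m$. Let $e_1,e_2,\dots$ be the elements kept by greedy on $C$ for weights $W$. For every integer $K\ge1$ there are $p\le K$ and $X\subseteq O-o$ such that:*

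- *$W(e_p)\ge W(o)$;*
- *$|X|\le1$ and $\omega(X)\le m/K$;*
- *the set $O'=(O-o)\setminus X$ does not contain $e_p$, and $O'+e_p$ is independent.*

*Proof.* Let $e_1,\dots,e_t$ be the kept elements of weight at least $W(o)$. They span $o$. If $t<K$, choose one of them outside the span of $O-o$, and take $X=\emptyset$.

Suppose $t\ge K$. The set $O_0=\{o'\in O-o:\omega(o')>m/K\}$ has fewer than $K$ elements, so some $e_p$ with $p\le K$ is outside its span. Extend $O_0+e_p$ to a maximal independent subset $Z$ of $(O-o)+e_p$. Then $O'=Z-e_p$ contains $O_0$ and misses at most one element of $O-o$. ∎

### 2.2 Why the known approach stalls

Rounding works only after the elements with large marginals have been dealt with. Under a cardinality constraint, Udwani takes arbitrary such elements and pays with a small part of the budget. In a matroid, a few wrong choices can block every useful element.

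We therefore guess *descriptions* of elements, and use Lemma 2 to find substitutes. Listing all $m$ marginals of $m$ elements would already cost $m^2$ bits. The algorithm below needs only $O(m\log m)$ guessed bits for fixed $\varepsilon$, because it guesses about an objective only when that objective is in danger.

## 3. Main Results

### 3.1 A $(1-\varepsilon)/(1+c)$ approximation for $m=O(\log n/\log\log n)$

We steer the residual random greedy algorithm of Buchbinder et al. (2014) by a reciprocal barrier, in the spirit of Batson et al. (2012). Set

$$\kappa=\frac1{1-7\delta},\qquad \mu=\frac1{1-6\delta},\qquad K=\Big\lceil\frac{64m^3}{\delta^4}\Big\rceil,\qquad R=\Big\lceil\frac{9m}{\delta^2}\Big\rceil.$$

The state consists of an independent set $S$, initially empty, and an *account* $a_i$ for each objective, initially $\delta$. Let $r=k-|S|$. For $I\subseteq[m]$ define

$$g_i(e)=\min\{f_i(e|S),\ \delta a_i\},\qquad W_I(e)=\sum_{i\notin I}\frac{g_i(e)}{a_i^2}.$$

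To *add $e$ with exceptions $I$* means to increase $a_i$ by $\kappa g_i(e)$ for $i\notin I$, to multiply $a_i$ by $1+\delta^2$ for $i\in I$, and to put $e$ in $S$. A *script* is a sequence of instructions of three kinds.

- **Charge$(i)$.** Multiply $a_i$ by $1-\delta$.
- **Pick$(I,\beta,p)$**, where $I\ne\emptyset$, $\beta_i\in\{0,1/K,\dots,1\}$ for $i\in I$, and $p\le K$. In $\mathcal M/S$, run greedy with weights $W_I$ on $C=\{e\notin S:f_i(e|S)\ge\beta_i\text{ for all }i\in I\}$. Add the $p$-th kept element with exceptions $I$.
- **Round**, allowed when $r\ge1$. Perform $\lceil r/K\rceil$ steps, where $r$ is read at the start. Each step computes a base $B$ of $\mathcal M/S$ of maximum $W_\emptyset$-weight, and adds a uniformly random element of $B$ with no exceptions.

An *event of $i$* is a Charge$(i)$, or a Pick with $i\in I$. Its *level* is the value of $a_i$ just before it. The *size* of a script is the total number of events of all objectives.

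**Algorithm 1.** Draw independent uniform numbers $U_r\in[r]$ for $r\le k$. A random step at remaining rank $r$ takes the $U_r$-th element of $B$. Run every script of size at most $R$, discarding those with an impossible instruction. Return the best set found.

**The guide.** For the analysis, a guide who knows $O^*$ writes one script while it is being run. Fix an order on $O^*$, and let $O^*_{<o}$ be the set of predecessors of $o$. Define

$$w_i(o)=\frac{f_i(o\,|\,O^*_{<o})}{f_i(O^*)},\qquad \ell_i(o)=\frac{f_i(o\,|\,S\cup O^*_{<o})}{f_i(O^*)}.$$

Then $\sum_ow_i(o)=1$ and $\ell_i(o)\le\min\{w_i(o),f_i(o|S)\}$. The *loss* $\ell_i(o)$ can only fall as $S$ grows.

The guide keeps a set $O\subseteq O^*$ that is independent in $\mathcal M/S$, initially $O^*$. It also keeps *debts* $d_i\ge0$, initially $0$. Until $S$ is a base, it applies the first applicable rule below. Losses are evaluated before the new element is added.

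**(a)** If $d_i\ge\delta a_i$ for some $i$, it subtracts $\delta a_i$ from $d_i$ and issues Charge$(i)$.

**(b)** Suppose some $o\in O$ has $I=\{i:\ell_i(o)>\delta a_i\}\ne\emptyset$. It sets $\beta_i=\lfloor K\ell_i(o)\rfloor/K$, so that $o\in C$. It obtains $p$ and $X$ from Lemma 2 in $\mathcal M/S$, with $W=W_I$ and $\omega=\sum_iw_i$, and issues Pick$(I,\beta,p)$. It deletes $o$ and $X$ from $O$, and adds $\ell_i(o)$ to $d_i$ for each $i\notin I$.

**(c)** Otherwise it issues Round. Before each step it extends $O$ to a base $O^+$ of $\mathcal M/S$ and fixes an exchange bijection $\mathrm{ex}:B\to O^+$. If $e$ is drawn and $o=\mathrm{ex}(e)$ is in $O$, it deletes $o$ and adds $\ell_i(o)$ to every $d_i$.

Each rule keeps $O$ independent in $\mathcal M/S$, so $O$ is empty at the end.

An event of $i$ at level $a$ uses up at least $\delta a$ of loss. For a Charge this loss is taken out of the debt, and for a Pick it never enters the debt. No loss is used twice, so

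$$\sum_{\text{events of }i}\delta\cdot\text{level}\ \le\ \sum_{o\in O^*}w_i(o)=1. \tag{1}$$

Call the state *safe* if $d_i\le3\delta a_i$ for all $i$. Rule (a) preserves safety because $2\delta/(1-\delta)\le3\delta$. Rule (b) and one-step Rounds leave $d_i\le2\delta a_i$. Only longer Rounds can break safety. Our potential is

$$\Phi=\sum_{i=1}^m\Big(\frac1{a_i}+\mu\frac{d_i}{a_i^2}\Big).$$

**Lemma 3.** *From a safe state, a Charge or a Pick lowers $\Phi$ by at least the sum of $\delta^2/(2\cdot\text{level})$ over its events. A Round does not increase $\Phi$ in expectation.*

*Proof.* For Charge$(i)$, let $\rho=d_i/a_i\le3\delta$. Expanding gives
$$(1-\delta)^2a_i\,\Delta\Phi=\delta(1-\delta)-\mu\delta+\mu\rho(2\delta-\delta^2)\le\delta(1-\delta)-\mu\delta(1-6\delta)=-\delta^2.$$

Now suppose $e$ is added and $i$ is not an exception. Since $g_i(e)\le\delta a_i$, the term $1/a_i$ falls by at least
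$$\frac{\kappa}{1+\kappa\delta}\cdot\frac{g_i(e)}{a_i^2}=\mu\,\frac{g_i(e)}{a_i^2}.$$
If a loss $\ell_i(o)$ enters the debt, then $\ell_i(o)\le\delta a_i$, and hence $\ell_i(o)\le g_i(o)$. This holds throughout a Round, because losses only fall and accounts only rise. So the $i$-th term of $\Phi$ changes by at most $\mu(g_i(o)-g_i(e))/a_i^2$, where $g_i(o)$ is omitted if nothing is deleted.

In a Pick, these changes sum to at most $\mu(W_I(o)-W_I(e_p))\le0$. Each term with $i\in I$ falls by at least $\delta^2/((1+\delta^2)a_i)$. In a step of a Round, the expected change is at most $\mu(W_\emptyset(O)-W_\emptyset(B))/r\le0$. ∎

**Lemma 4.** *With probability at least $1/2$, the guide finishes with a script of size at most $R$, and the state is safe after every instruction.*

*Proof.* Let $\Psi$ be $\Phi$ plus $\delta/2$ times the number of events so far with level below $\delta$. Stop the guide after any instruction that makes the state unsafe or makes $\Psi>4m/\delta$.

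By Lemma 3, the stopped $\Psi$ is a nonnegative supermartingale, and it starts at $m/\delta$. It therefore exceeds $4m/\delta$ with probability at most $1/4$. As long as it does not, every $a_i$ is at least $\delta/4m$, and at most $8m/\delta^2$ events have level below $\delta$. By (1), at most $m/\delta^2$ events have a higher level. So the size is at most $R$.

It remains to bound the probability of losing safety. Consider a Round of $t\ge2$ steps, and put $\theta=t/r\le2/K$. All quantities below are evaluated at the start of the Round. Each step deletes at most one element of $O$, and each remaining element has probability one over the current rank. As in sampling without replacement, a given element is deleted during the Round with probability $\theta$, and a given pair with probability at most $\theta^2$.

Let $Z$ be the sum of $\ell_i(o)$ over the deleted elements. Safety can fail for $i$ only if $Z>2\delta a_i$. Each summand is at most $\delta a_i$. So in that case the sum of $\ell_i(o)\ell_i(o')$ over ordered pairs of distinct deleted elements is at least $Z(Z-\delta a_i)>2\delta^2a_i^2$. By Markov's inequality, this has probability at most
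$$\frac{\theta^2w_i(O)^2}{2\delta^2a_i^2}\le\frac{16m^2}{K\delta^4}\cdot\theta\,w_i(O).$$
Here $\theta w_i(O)$ is the expected $w_i$-weight deleted in the Round. Its sum over all Rounds has expectation at most $1$. Summing over $i$, the failure probability is at most $16m^3/(K\delta^4)\le1/4$. ∎

**Lemma 5.** *In the event of Lemma 4, the final set satisfies $f_i(S)\ge(1-\varepsilon)/(1+c)$ for all $i$.*

*Proof.* Fix $i$. Let $\Lambda$ be the sum over $o\in O^*$ of $\ell_i(o)$ at the moment $o$ is deleted.

We first bound $\Lambda$ from above. Let $G$ be the sum of $g_i(e)$ over additions in which $i$ is not an exception. Let $H$ be the sum of the marginals $f_i(e|S)$ over the other additions. Then $G+H\le f_i(S)$. The losses are of three types.

- *Losses that enter the debt.* A Charge does not change $a_i-d_i$, and this difference is nonnegative at the end. By (1), the multiplications by $1+\delta^2$ add at most $\delta$ to $a_i$. So these losses total at most $\kappa G+2\delta$.
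- *Losses $\ell_i(o)$ in Picks with $i\in I$.* By the choice of $\beta_i$, they total at most $H+R/K$.
- *Losses of the sets $X$.* They total at most $Rm/K$.

Since $R(m+1)/K\le\delta$, we get $\Lambda\le\kappa f_i(S)+3\delta$.

For the lower bound, write $f_i=u+h$, where $u(Y)=(1-c)\sum_{e\in Y}f_i(e)$. Then $h$ is monotone submodular and $h(S)\le cf_i(S)$. An element is outside the current set when it is deleted, so its loss is at least $\big(u(o)+h(o|S\cup O^*_{<o})\big)/f_i(O^*)$ for the final $S$. Summing over $o$,
$$\Lambda\ge\frac{u(O^*)+h(O^*|S)}{f_i(O^*)}\ge\frac{f_i(O^*)-h(S)}{f_i(O^*)}\ge1-cf_i(S).$$
Hence $f_i(S)\ge(1-3\delta)/(\kappa+c)\ge(1-10\delta)/(1+c)$. ∎

**Theorem 6.** *Let the objectives have curvature at most $c$. With probability at least $1/2$, Algorithm 1 achieves the ratio $(1-\varepsilon)/(1+c)$. It makes $(m/\varepsilon)^{O(m/\varepsilon^2)}nk^2$ oracle calls and runs in time $(m/\varepsilon)^{O(m/\varepsilon^2)}\mathrm{poly}(n)$. For fixed $\varepsilon$ and $m=O(\log n/\log\log n)$, this is polynomial.*

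*Proof.* The algorithm runs the guide's script, with the same random numbers, whenever that script has size at most $R$. So the guarantee follows from Lemmas 4 and 5.

A Round multiplies $r$ by at most $1-1/K$, so a script has at most $J=\lfloor K\ln k\rfloor+1$ Rounds. A script is determined by its number of Rounds and one record per event. The record gives the objective, the values of $\beta_i$ and $p$, and the number of earlier Rounds. It also says whether the event is a Charge, starts a Pick, or continues one. So the number of scripts is at most
$$(mK)^{O(R)}(1+\ln k)^{R+1}\le(mK)^{O(R)}(R+1)!\cdot ek=(m/\varepsilon)^{O(m/\varepsilon^2)}k,$$
where we used $x^j\le j!\,e^x$. Each script needs $O(mnk)$ oracle calls. ∎

### 3.2 A $(1-1/e-\varepsilon)$ approximation for coverage functions

Now objective $i$ comes with an explicit weighted universe. Element $e$ covers a subset of it, with indicator function $A_{i,e}$, and $f_i(S)$ is the total weight covered. For functions $x,y$ on this universe, $\langle x,y\rangle$ is the weighted inner product and $|x|=\langle x,1\rangle$. We drop the index $i$ from statements that hold for each objective.

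The algorithm predicts what its later choices will cover, and corrects the prediction whenever an objective fails. The correction is a perceptron step, analyzed by an energy argument as in Frieze and Kannan (1999).

Assign each item covered by $O^*$ to one element of $O^*$ that covers it. Let $\alpha_o$ be the indicator of the items assigned to $o$, divided by $f(O^*)$. Then
$$0\le\alpha_o\le A_o,\qquad\sum_o\alpha_o\le1,\qquad\sum_o|\alpha_o|=1.$$
Set $\eta=\delta^2/(8\ln4m)$ and $\omega(o)=\sum_i|\alpha_{i,o}|$. Call $o$ *heavy* if $\omega(o)>\eta$, and *light* otherwise. Let $o_1,\dots,o_t$ be the heavy elements, so $t\le m/\eta$. For this section put
$$J=\lceil1/\delta\rceil,\qquad T=t+J,\qquad K=\lceil mT/\eta\rceil.$$
Define $\alpha_j=\alpha_{o_j}$ for $j\le t$, and $\alpha_j=\frac1J\sum_{o\text{ light}}\alpha_o$ for $t<j\le T$. The tuple $\alpha=(\alpha_1,\dots,\alpha_T)$ lies in the convex set
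$$\mathcal H=\Big\{h:\ h_j\ge0,\ \ \sum_jh_j\le1,\ \ \sum_j|h_j|\le1\Big\}.$$
On such tuples we use the inner product $\sum_j\langle x_j,y_j\rangle$ and its norm $\|\cdot\|$.

**Algorithm 2.** Guess $t$. Keep a prediction $h\in\mathcal H$ for each objective, initially $0$. A *pass* starts from $S=\emptyset$ and builds functions $c_1,\dots,c_T$ for each objective. In slot $j$, set
$$\phi_j=\prod_{l<j}(1-c_l)\prod_{l>j}(1-h_l),$$
and guess a number $\beta_j\in\{0,1/K,\dots,1\}$ for each objective.

- *If $j\le t$:* let $C$ consist of the elements $e\notin S$ with $\langle A_e,\phi_j\rangle\ge\beta_j$ for every objective. Run greedy on $C$ in $\mathcal M/S$ with zero weights. Guess $p\le K$, add $e_p$ to $S$, and set $c_j=A_{e_p}$.
- *If $j>t$:* by linear programming, find $x$ in the polytope of $\mathcal M/S$, together with functions $y_e$ for each objective, such that
$$0\le y_e\le x_eA_e,\qquad|y_e|\le\eta x_e,\qquad\sum_ey_e\le1,\qquad\frac1J\sum_e\langle y_e,\phi_j\rangle\ge\beta_j.$$
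Set $c_j=\frac1J\sum_ey_e$.

An objective *fails* if $v=\big|1-\prod_j(1-c_j)\big|$ is less than $1-1/e-2\delta$. If some objective fails, put $\psi_j=1-\phi_j$ for that objective, replace its $h$ by the projection of $h+\frac{\delta}{2T}\psi$ onto $\mathcal H$, and start a new pass. If none fails, let $\bar x$ and $\bar y_e$ be the averages of the $J$ linear programming solutions. Round $\bar x$ to a set $Y$ by Lemma 1 and output $S\cup Y$.

**Lemma 7.** *For some sequence of guesses, each objective is updated at most $2T/\delta^2$ times.*

*Proof.* In each pass, keep a set $O$ independent in $\mathcal M/S$, starting from $O^*$.

For $j\le t$, guess $\langle\alpha_j,\phi_j\rangle$ rounded down to the grid. Then $o_j\in C$. Take $p$ and $X$ from Lemma 2 and delete $o_j$ and $X$ from $O$. Since $\omega(X)\le m/K\le\eta$, the set $X$ contains no heavy element.

For $j>t$, guess $\frac1J\sum_{o\in O}\langle\alpha_o,\phi_j\rangle$ rounded down. The linear program is then feasible: take $x$ to be the indicator of $O$, and $y_o=\alpha_o$ for $o\in O$. In total,
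$$\sum_j\langle c_j,\phi_j\rangle\ge\sum_j\langle\alpha_j,\phi_j\rangle-\frac{T+tm}{K}\ge\sum_j\langle\alpha_j,\phi_j\rangle-\delta.$$

Let $u_j=\prod_{l\le j}(1-c_l)\prod_{l>j}(1-h_l)$ and $H=\sum_jh_j$. Then $u_{j-1}-u_j=(c_j-h_j)\phi_j$, and $1-u_0\ge1-e^{-H}\ge(1-1/e)H$. Telescoping and substituting $\phi_j=1-\psi_j$ gives
$$v\ge(1-1/e)|H|+\big(1-|H|\big)-\langle\alpha-h,\psi\rangle-\delta\ge1-1/e-\langle\alpha-h,\psi\rangle-\delta.$$
So a failing objective has $\langle\alpha-h,\psi\rangle>\delta$. It also has $0\le\psi_j\le1$ and $|\psi_j|\le v+|H|\le2$, which gives $\|\psi\|^2\le2T$.

Projection does not increase the distance to $\alpha$. Hence the update lowers $\|h-\alpha\|^2$ by at least $\delta^2/T-\delta^2/2T=\delta^2/2T$. Initially $\|h-\alpha\|^2\le1$. ∎

**Lemma 8.** *If no objective fails in a pass, then with probability at least $3/4$ we have $f_i(S\cup Y)\ge1-1/e-4\delta$ for all $i$.*

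The proof is in Appendix A.

**Theorem 9.** *For explicitly given weighted coverage functions and any matroid, the ratio $1-1/e-\varepsilon$ can be achieved with probability at least $3/4$, in time $2^{\tilde O(m^4/\varepsilon^6)}$ times a polynomial in the input size.*

*Proof.* Try all guesses, allow $4mT/\delta^2+1$ passes on each branch, and return the best output. Lemmas 7 and 8 give the guarantee. The spare factor of two in the number of passes, and the slack in $(T+tm)/K\le2\eta<\delta$, let us round the stored functions down to polynomially many bits.

A pass guesses $O(Tm\log K)$ bits, and $T=O(m\log(2m)/\varepsilon^2)$. So a branch guesses $\tilde O(m^4/\varepsilon^6)$ bits. ∎

### 3.3 No approximation for $m=\omega(\log n/\log\log n)$

We hide one base in a paving matroid, an idea that goes back to Jensen and Korte (1982). The grid form below follows the lower bound of Doron-Arad et al. (2024) for the intersection of three matroids.

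**Theorem 10.** *Let $h\ge2$, $m\ge2h$ and $n\ge h^2$. An algorithm that achieves any positive ratio with probability $1/2$ needs at least $h!/2-1$ independence queries, even for linear objectives with $0/1$ coefficients. In particular, polynomially many queries do not suffice when $m=\omega(\log n/\log\log n)$.*

*Proof.* Take the ground set $[h]\times[h]$. For each row and each column, one objective counts the chosen cells in it. A set of at most $h$ cells has positive value exactly when it is the graph of a permutation.

For any family $\mathcal F$ of permutation graphs, call a set independent if it has at most $h$ cells and is not in $\mathcal F$. This is a matroid, because a set of $h-1$ cells lies in at most one permutation graph.

Let $\mathcal F$ contain all permutation graphs except a uniformly random one. Fix the algorithm's random bits, and run it on the matroid in which $\mathcal F$ contains all of them. Its run on the random matroid is identical unless it queries the missing permutation. So with $Q$ queries it succeeds with probability at most $(Q+1)/h!$.

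To reach the given $m$ and $n$, repeat objectives and add worthless coloops. For the last claim take $h=\min\{\lfloor m/2\rfloor,\lfloor\log n\rfloor\}$, so that $h!=n^{\omega(1)}$. ∎

### 3.4 No $0.628$ approximation for super-constant $m$

We construct interactions between pairs of elements with two properties. Every base is penalized by some objective. Yet the interactions of any element with a hidden base nearly cancel, and this lets us raise the value of the hidden base without detection.

The hidden base is a table of restrictions of a polynomial to lines, as in low-degree testing (Rubinfeld and Sudan 1996). The final smoothing, with a small concave correction, follows the pattern of Vondrák (2013).

**The matroid.** Fix an integer $d\ge1$ and an odd prime $q>d$ that is large in terms of $d$ only. Let $\mathbb K$ be a finite field containing $\mathbb F_q$, with an arbitrary total order.

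By a *line* we mean one of the $k=q^2$ lines $v=au+b$ in $\mathbb F_q^2$. Every point lies on $q$ lines, one of each slope $a$. An *element* is a pair $(L,p)$, where $L$ is a line and $p\in\mathbb K[u]$ has degree at most $d$. Thus $n=k|\mathbb K|^{d+1}$. A set is independent if it has at most one element on each line.

The *label* of $(L,p)$ at a point $(u,v)\in L$ is $p(u)$. At each point, order the elements through it by label, and break ties by slope.

For $P\in\mathbb K[u,v]$ of total degree at most $d$, let $O_P$ be the base that pairs each line with the restriction $P(u,au+b)$. All elements of $O_P$ through a point $z$ have label $P(z)$ there.

**The interactions.** Define $s:\mathbb Z_q\to\{0,1,-1\}$ by $s(j)=1$ for $1\le j\le(q-1)/2$ and $s(-j)=-s(j)$.

There is one objective for each family $\pi=(\pi_z)$, where $\pi_z$ is a bijection from the lines through the point $z$ to $\mathbb Z_q$. This gives $m_0=(q!)^{q^2}$ objectives, a number that does not depend on $\mathbb K$.

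Fix $\pi$. Suppose $e$ and $e'$ lie on distinct lines $L$ and $L'$ that meet at $z$, and $e$ precedes $e'$ at $z$. Put
$$\sigma(e,e')=\sigma(e',e)=s\big(\pi_z(L')-\pi_z(L)\big).$$
For elements on equal or parallel lines, put $\sigma=0$.

**Lemma 11.**

1. *For every base $S$, some $\pi$ has $\sum_{\{e,e'\}\subseteq S}\sigma(e,e')=k^2(1-1/q)^2/4$.*
2. *For every $\pi$, every $P$ and every $e\notin O_P$, we have $\big|\sum_{o\in O_P}\sigma(e,o)\big|\le dq$.*
3. *There are $(n/k)^{d/2+1}$ polynomials $P$. A set $S$ of at most $12k$ elements has $|S\cap O_P|>d$ for at most $\binom{12k}{d+1}$ of them.*

*Proof.* (1) Let $\pi_z$ number the lines $0,\dots,q-1$ in the order of the elements of $S$ at $z$. Each of the $q^2$ points then contributes $\sum_{j=1}^{q-1}(q-j)s(j)=(q-1)^2/4$.

(2) The label of $e$ equals $P(z)$ at no more than $d$ points of its line, and each such point contributes at most $q$ in absolute value. At any other point, the elements of $O_P$ all precede $e$ or all follow it. That point contributes $\pm\sum_js(j)=0$.

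(3) There are $|\mathbb K|^{(d+1)(d+2)/2}$ polynomials. A polynomial whose restriction to a line is zero is divisible by the equation of that line. So $d+1$ elements of $O_P$ determine $P$. ∎

**Lemma 12.** *If $q$ is large enough in terms of $d$, there are monotone submodular functions $f_\pi$ and $f_{\pi,P}$, vanishing on $\emptyset$, such that:*

1. *$\min_\pi f_\pi(S)<0.6276$ for every independent set $S$;*
2. *$f_{\pi,P}(O_P)=0.9996$ for all $\pi$ and $P$;*
3. *$f_{\pi,P}(S)=f_\pi(S)$ whenever $|S\cap O_P|\le d$ or $|S|>12k$.*

*Proof.* Fix $\pi$ and $P$. All implied constants in this proof are absolute, and $|x|$ is the $\ell_1$ norm. We work on $\Omega=\{x\in[0,1/k]^N:|x|\le12\}$ and represent a set $S$ by $\mathbf 1_S/k$.

*Step 1: the function without a hidden base.* With $\gamma=1/20$, define
$$D(x)=\exp\Big(-|x|+\frac\gamma2\sum_{e,e'}\sigma(e,e')x_ex_{e'}\Big),\qquad b_e(x)=1-\gamma\sum_{e'}\sigma(e,e')x_{e'}.$$
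On $\Omega$ we have $0.4\le b_e\le1.6$ and $D\le\exp(-|x|+|x|^2/40)\le1$. Differentiating,
$$\partial_eD=-b_eD,\qquad\partial_e\partial_{e'}D=\big(b_eb_{e'}+\gamma\sigma(e,e')\big)D,$$
$$\partial_e\partial_{e'}\partial_{e''}D=-\Big(b_eb_{e'}b_{e''}+\gamma\big[\sigma(e,e')b_{e''}+\sigma(e,e'')b_{e'}+\sigma(e',e'')b_e\big]\Big)D.$$
All these derivatives are $O(1)$. Since $b_eb_{e'}\ge0.16>3\gamma$, their signs are negative, positive and negative, respectively.

*Step 2: making the hidden base additive.* Write $x=w+y$, where $y$ is supported on $O_P$ and $w$ on its complement. Define
$$D^*(x)=D(w)+\sum_{o\in O_P}y_o\,\partial_oD(w).$$
We can rewrite this as
$$D^*(x)=\sum_{o\in O_P}\Big(\frac1k-y_o\Big)\big(-\partial_oD(w)\big)+\rho(w),\qquad\rho(w)=\gamma D(w)\sum_{e\notin O_P}w_e\cdot\frac1k\sum_{o\in O_P}\sigma(e,o).$$
By the signs in Step 1, the first sum has nonpositive first partial derivatives and nonnegative second partial derivatives. By Lemma 11(2), the first and second partial derivatives of $\rho$ are $O(d/q)$.

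The difference $E=D-D^*$ is a Taylor remainder in $y$. Since the derivatives of $D$ up to order three are bounded, $E=O(|y|^2)$ and $\partial_eE=O(|y|)$ for every element $e$.

*Step 3: interpolation.* Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $\chi(t)=\chi_0(\ln(qt)/\ln q)$, with $\chi(0)=0$. Then $\chi=0$ on $[0,1/q]$ and $\chi(1)=1$. Both $t\chi'(t)$ and $t^2\chi''(t)$ are $O(1/\ln q)$. Put
$$D_P=D-\chi(|y|)\,E=(1-\chi)D+\chi D^*.$$
A first or second partial derivative of $D_P$ is the same convex combination of the derivatives of $D$ and $D^*$, plus terms of the forms $\chi'E$, $\chi'\partial E$ and $\chi''E$. As $|y|\le1$, these terms are $O(1/\ln q)$.

Set $\eta=10^{-6}$. For $q$ large enough, we therefore have $\partial_eD_P\le2\eta$ and $\partial_e\partial_{e'}D_P\ge-2\eta$ on $\Omega$. It follows that
$$F=1-D+\eta|x|(26-|x|)\qquad\text{and}\qquad F_P=1-D_P+\eta|x|(26-|x|)$$
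have nonnegative first partial derivatives and nonpositive second partial derivatives on $\Omega$. Both vanish at $0$.

*Step 4: truncation.* Let $\tau=0.9996$. If $|x|=12$, then $|w|\ge11$. So $D(x)$ and $D^*(x)\le D(w)$ are both at most $\exp(-11+121/40)<0.0004$. Hence $F,F_P\ge\tau$ at such points. Define
$$f_\pi(S)=\begin{cases}\min\{F(\mathbf 1_S/k),\tau\}&\text{if }|S|\le12k,\\ \tau&\text{otherwise,}\end{cases}$$
and define $f_{\pi,P}$ in the same way from $F_P$.

These functions are monotone. Consider the inequality $f(S+e)+f(S+e')\ge f(S)+f(S+e+e')$. For $|S|\le12k-2$ it follows by integrating the second derivatives, since truncation preserves monotone submodularity. For larger $S$, its left side equals $2\tau$. So the functions are submodular.

*Step 5: the three properties.* For (1), extend $S$ to a base and take $\pi$ from Lemma 11(1). Then
$$f_\pi(S)\le1-\exp\big(-1+(1-1/q)^2/80\big)+25\eta.$$
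As $q$ grows, the right side tends to $0.62751\ldots$.

For (2), at $x=\mathbf 1_{O_P}/k$ we have $\chi=1$ and $w=0$, so $D_P=D^*=0$.

For (3), $|S\cap O_P|\le d$ gives $|y|\le d/k\le1/q$, so $D_P=D$. Sets with $|S|>12k$ have value $\tau$ in both functions. ∎

**Theorem 13.** *For every $d$ there is an $m_0$ such that, for $m\ge m_0$, achieving the ratio $0.628$ with probability $1/2$ on partition matroids requires $\Omega_d(n^{d/2+1})$ value queries. Hence this ratio cannot be achieved with $g(m)\,\mathrm{poly}(n)$ queries for any function $g$, nor with polynomially many queries for any $m=m(n)\to\infty$.*

*Proof.* Choose $P$ uniformly at random and use the objectives $f_{\pi,P}$. The optimum is $0.9996$.

Fix the algorithm's random bits, and run it on the objectives $f_\pi$, which do not depend on $P$. Suppose it makes $Q$ queries, and count its output as one more. By Lemmas 11(3) and 12(3), the probability that one of these sets has different values in the two instances is at most
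$$(Q+1)\binom{12k}{d+1}\Big(\frac kn\Big)^{d/2+1}.$$
Outside this event the two runs coincide, and the output has value less than $0.6276<0.628\cdot0.9996$. Since $k$ and $m_0$ depend only on $d$, success with probability $1/2$ forces $Q=\Omega_d(n^{d/2+1})$.

For general $n$, take the largest $\mathbb K$ that uses at most $n/2$ elements, and put each remaining element in its own part with value zero. This changes only the constant in the bound. For $m>m_0$, repeat objectives. ∎

## 4. Conclusion and Open Problems

Under a matroid constraint, the problem changes at two points. The factor $1-1/e$ for general submodular objectives is lost as soon as $m$ is unbounded. A constant factor survives up to $m=\Theta(\log n/\log\log n)$ and no further. Linear objectives keep their single-objective ratio, up to $\varepsilon$, throughout this range, and coverage objectives keep theirs on part of it.

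We have not determined the best ratio for general submodular objectives between the two points. We only place it between $1/2$ and $0.628$, and we made little effort to optimize the second number. It would also be good to bring the running time for coverage down to $2^{O(m\log m)}\mathrm{poly}(n)$. Finally, Theorem 10 uses a paving matroid, and partition matroids may allow somewhat more objectives.

## Appendix A. Proof of Lemma 8

Fix an objective. Let $z=\prod_{j\le t}(1-c_j)$ be the indicator of the items not covered by $S$. With the convention $0/0=0$, define
$$g(Y)=\Big\langle z,\ 1-\prod_{e\in Y}\big(1-\bar y_e/\bar x_e\big)\Big\rangle.$$
This function is monotone submodular. Its marginals are at most $\eta$, and $g(Y)\le f(Y|S)$.

Let $s=\sum_e\bar y_e=\sum_{j>t}c_j$. The multilinear extension of $g$ satisfies
$$G(\bar x)=\Big\langle z,\ 1-\prod_e(1-\bar y_e)\Big\rangle\ge\langle z,\ 1-e^{-s}\rangle.$$
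For $j>t$ we have $c_j\le1/J\le\delta$, so $1-c_j\ge\exp(-c_j/(1-\delta))$. By concavity,
$$1-\prod_{j>t}(1-c_j)\le1-e^{-s/(1-\delta)}\le\frac{1-e^{-s}}{1-\delta}.$$
Since $v=f(S)+\big\langle z,1-\prod_{j>t}(1-c_j)\big\rangle$, we get $f(S)+G(\bar x)\ge(1-\delta)v$.

We may assume $G(\bar x)>0$, as otherwise $f(S)\ge(1-\delta)v$ already suffices. Apply Lemma 1 with $\theta=\delta/\min\{G(\bar x),1\}$. It gives $g(Y)\ge\min\{G(\bar x),1\}-\delta$, except with probability at most $\exp(-\delta^2/8\eta)=1/4m$. In that case
$$f(S\cup Y)\ge\min\{(1-\delta)v,1\}-\delta\ge1-1/e-4\delta.$$
A union bound over the objectives completes the proof. ∎

## References

- Anari N, Haghtalab N, Naor S, Pokutta S, Singh M, Torrico A (2019) Structured robust submodular maximization: Offline and online algorithms. *AISTATS*.
- Bajpai T, Chekuri C, Kulkarni P (2025) Covering a few submodular constraints and applications. arXiv:2507.09879.
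- Batson J, Spielman D, Srivastava N (2012) Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41.
- Brualdi R (1969) Comments on bases in dependence structures. *Bull. Austral. Math. Soc.* 1.
- Buchbinder N, Feldman M, Naor J, Schwartz R (2014) Submodular maximization with cardinality constraints. *SODA*.
- Calinescu G, Chekuri C, Pál M, Vondrák J (2011) Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.* 40.
- Chekuri C, Vondrák J, Zenklusen R (2010) Dependent randomized rounding via exchange properties of combinatorial structures. *FOCS*. Theorem numbers refer to arXiv:0909.4348.
- Conforti M, Cornuéjols G (1984) Submodular set functions, matroids and the greedy algorithm. *Discrete Appl. Math.* 7.
- Doron-Arad I, Kulik A, Shachnai H (2023) An EPTAS for budgeted matroid independent set. *SOSA*.
- Doron-Arad I, Kulik A, Shachnai H (2024) You (almost) can't beat brute force for 3-matroid intersection. arXiv:2412.02217.
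- Doron-Arad I, Shachnai H, Shmerler G (2026) Tight approximation results for matroid optimization with a linear constraint. arXiv:2609.28708.
- Feige U (1998) A threshold of $\ln n$ for approximating set cover. *J. ACM* 45.
- Frieze A, Kannan R (1999) Quick approximation to matrices and applications. *Combinatorica* 19.
- Grandoni F, Ravi R, Singh M, Zenklusen R (2014) New approaches to multi-objective optimization. *Math. Program.* 146.
- Huang CC, Ward J (2023) FPT-algorithms for the $\ell$-matchoid problem with a coverage objective. *SIAM J. Discrete Math.* 37.
- Inamdar T, Jain P, Lokshtanov D, Sahu A, Saurabh S, Upasana A (2024) Satisfiability to coverage in presence of fairness, matroid, and global constraints. arXiv:2403.07328.
- Jensen P, Korte B (1982) Complexity of matroid property algorithms. *SIAM J. Comput.* 11.
- Krause A, McMahan HB, Guestrin C, Gupta A (2008) Robust submodular observation selection. *J. Mach. Learn. Res.* 9.
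- Nematollahi S, Vladu A, Zhao J (2025) Fixed-parameter tractable submodular maximization over a matroid. arXiv:2509.01591.
- Rubinfeld R, Sudan M (1996) Robust characterizations of polynomials with applications to program testing. *SIAM J. Comput.* 25.
- Spaeh F, Miyauchi A (2025) An asymptotically optimal approximation algorithm for multiobjective submodular maximization at scale. *ICML*.
- Udwani R (2017) Multi-objective maximization of monotone submodular functions with cardinality constraint. arXiv:1711.06428.
- Vondrák J (2013) Symmetry and approximability of submodular maximization problems. *SIAM J. Comput.* 42.
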